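\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assu}[theo]{Assumption}
\DeclareMathOperator{\KL}{KL}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\bY}{\mathbf Y}
\newcommand{\hP}{\widehat P}
\newcommand{\hrho}{\widehat\rho}

\title{Cut Information Controls the Sequential Depth of\\ Matrix-Valued Diffusion Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

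\begin{document}
\maketitle

\begin{abstract}
Without smoothness assumptions, the known bounds on the sequential depth of Gaussian diffusion sampling are polynomial in the length of a time series or the size of an image. We show that, under a matrix-valued noise schedule, depth is controlled by the information that crosses the boundaries of a hierarchical partition of the coordinates. If each cell $u$ shares $O(|u|^\gamma)$ information with its complement, then $d^{\gamma/(1+\gamma)+o(1)}$ rounds of polynomially many parallel denoiser evaluations suffice. The denoiser needs only inverse-polynomial $L^2$ accuracy, and no smoothness or mixing is assumed. This gives depth $d^{o(1)}$ for every hidden Markov model with $\exp(d^{o(1)})$ states. It gives depths $d^{1/3+o(1)}$ and $d^{2/5+o(1)}$ for hidden Markov random fields in two and three dimensions, at any temperature. The general bound previously available for these classes was $\widetilde O(\sqrt d)$. The schedule is independent of the data and delays every cell by a small random time. A forward analysis shows that these delays prevent sharp collective transitions, so that cells can be sampled separately and merged by rejection. We also prove that some structure is necessary: general targets require $\widetilde\Omega(d^{1/3})$ rounds even when scores are available for every noise covariance.
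\end{abstract}

\section{Introduction}

A diffusion model produces a sample through a chain of network evaluations, each of which waits for the one before it. The general theory bounds the length of this chain by a measure of the size of the whole distribution. The bound is nearly linear in the ambient dimension $d$ \cite{benton,ccdr}, in the intrinsic dimension \cite{hwc,ccdr}, or, for discrete data, in the dual total correlation \cite{chenwang}. If polynomially many evaluations may be made at once, $\widetilde O(\sqrt d)$ rounds suffice \cite{autospec}, and some targets need $\widetilde\Omega(d^{1/3})$ rounds \cite{kouwang}.

A long recording or a large image contains fresh randomness everywhere, so all of these upper bounds grow polynomially with its size. Standard models of such data are simple in a different sense. The information that a region shares with its complement grows with the boundary of the region and not with its volume, a property known as an area law \cite{wolf}. It is natural to ask whether the sequential cost of sampling can be governed by this smaller quantity.

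A second question concerns the forward process. Pang, Shen and Zhang \cite{psz} study the diffusion
\begin{equation}\label{eq:sde}
dX_t=-\tfrac12\boldsymbol\beta(t)X_t\,dt+\boldsymbol\beta(t)^{1/2}dW_t
\end{equation}
with a matrix schedule $\boldsymbol\beta$. By moving the discretization error to the forward law, they obtain step complexities with leading factors $d$ and $k\log k$, where $k$ is a metric-entropy dimension. These are the orders already known for scalar schedules. Their work leaves open whether the freedom in $\boldsymbol\beta$ can be used to reach a lower order.

We address the two questions together. A random diagonal schedule brings the sequential depth down to the scale of the boundary information, while no choice of noise covariances gives subpolynomial depth for all targets.

\subsection{Main contributions}

Organize the coordinates in a binary tree of logarithmic height, for instance by repeatedly bisecting a time axis or a pixel grid. For a node $u$, let $b_u$ be the information shared by the coordinates in $u$ and the remaining ones, measured in the moment sense of Definition~\ref{def:cut}. Set
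\begin{equation}\label{eq:K}
K:=\min\Big\{x\ge1:\ \sum_{u:\,b_u>x}b_u\le x^2\Big\}.
\end{equation}
In particular, $K\le\max\{1,\max_ub_u\}$. Suppose that the second moment, the inverse early-stopping scale and the inverse accuracy are polynomial in $d$. Theorem~\ref{thm:main} then samples the early-stopped law in total variation with expected depth
\begin{equation}\label{eq:intro}
K\cdot\exp\big(O(\sqrt{\log d\,\log\log d}\,)\big)=K\,d^{o(1)} .
\end{equation}
The table lists consequences, with logarithmic factors omitted.

\begin{center}
\begin{tabular}{lcc}
\hline
Data & $b_u$ & $K$\\
\hline
Hidden Markov model with $e^a$ states & $a$ & $a$\\
Hidden Markov field on a square grid & $|u|^{1/2}$ & $d^{1/3}$\\
Hidden Markov field on a cubic grid & $|u|^{2/3}$ & $d^{2/5}$\\
Metric-entropy dimension $k$ & $k$ & $k$\\
Arbitrary data & $|u|$ & $d^{1/2}$\\
\hline
\end{tabular}
\end{center}

The chain in the first row may be inhomogeneous and may have infinite memory. The sampler never sees the hidden states or the model parameters.

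\paragraph{A forward analysis of dependence.}
The cut information $b_u$ bounds the influence of the outside on the denoiser in $u$, but only after integration over time. That influence could still be concentrated in a very short critical window. We give each node an independent random delay. Averaging over the delay of a node turns the integrated bound into a bound at a fixed time. The delays of disjoint nodes are independent, which upgrades this bound to one on high moments (Theorem~\ref{thm:sens}). The same delays also desynchronize the largest cells and reduce their total dependence by a factor of the step size (Theorem~\ref{thm:global}).

\paragraph{Sampler design.}
Within one time step, the increments of two small sibling cells have a joint density that is, with high probability, at most twice the product of their marginals. They can therefore be generated separately and merged by rejection, in logarithmically many rounds. The larger cells are joined by a speculative scan that stops when a likelihood ratio becomes large.

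\paragraph{A lower bound for all matrix schedules.}
Theorem~\ref{thm:lower} shows that $\Omega((d/\log d)^{1/3})$ rounds are needed in general. It allows every query to use its own noise covariance, so it covers data-dependent, adaptive and noncommuting schedules. Its targets have $K=\widetilde O(\sqrt d)$. Hence the factor $K$ in \eqref{eq:intro} cannot be replaced by a power of $K$ below $2/3$.

\paragraph{Scope and outlook.}
We count rounds, whereas \cite{psz} count single evaluations. Each of our rounds has large polynomial width, so the result concerns depth and is not a practical algorithm. The sampler must be given the tree and upper bounds on the $b_u$. The denoiser must accept coordinate-dependent noise levels, although these never differ by more than a constant factor. We do not prove that a scalar schedule is unable to achieve \eqref{eq:intro}.

\subsection{Related work}

Parallel diffusion samplers based on Picard iteration reach polylogarithmic depth under Lipschitz assumptions on the scores \cite{cryr,gcc}. Without smoothness, speculative methods give $\widetilde O(d^{2/3})$ rounds \cite{hu} and $\widetilde O(\sqrt d)$ rounds \cite{autospec}, for exact or uniformly accurate denoisers. We take from \cite{autospec} the idea of drafting with the model itself and verifying a whole batch by one likelihood ratio. Our bottom-up merging resembles divide-and-conquer sequential Monte Carlo \cite{lindsten}.

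For masked diffusion, exact separators among the observed coordinates can be revealed first. This gives logarithmic depth on Markov chains \cite{bansal,wen} and depth $\widetilde O(d^{1/4})$ for planar perfect matchings \cite{agr,autospec}. Such separators are absent in hidden models, and a bound on mutual information does not supply them. The relation between locality of denoisers and phase transitions is studied in \cite{hlzg}. Per-token and learned anisotropic noise levels appear in \cite{forcing,llc}.

Two older ideas lie behind the schedule. One is the smoothing of first-order transitions by random fields \cite{imryma,aw}. The other is averaging over a random amount of side information, as in the pinning lemma \cite{montanari}. To our knowledge, the hierarchical delays and the resulting moment bound are new.

For isotropic noise, Xun and Price \cite{xunprice} prove an $\widetilde\Omega(\sqrt d)$ bound on total queries, and Kou and Wang \cite{kouwang} prove an $\widetilde\Omega(d^{1/3})$ bound on rounds. Our lower bound follows the successive-exposure method of \cite{kuw,agr,kouwang} and the sparse--dense dichotomy of \cite{xunprice}. It replaces coordinate blocks by superposed codebooks, so that no direction is distinguished.

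Section~2 defines the schedule and the cut information. Section~3 contains the forward analysis, and Section~4 the sampler and the main theorem. Section~5 proves the lower bound. Auxiliary proofs are in the appendices.

\section{Preliminaries}

\subsection{Forward process}

Let $X\sim q_0$ take values in $\R^d$, with $d\ge2$ and $M_2:=\E|X|^2<\infty$. Given $\sigma>0$ and $\delta\in(0,1/2)$, we wish to sample $q^\sigma:=q_0*N(0,\sigma^2I)$ within total variation $\delta$. Put
\[
\Lambda:=\log\frac{2d(1+M_2/\sigma^2)}{\delta},\qquad p:=\lceil C_1\Lambda\rceil,
\]
where the large constant $C_1$ is fixed in the proof of Theorem~\ref{thm:main}. We rescale so that $\sigma=1$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable and $\|f-g\|_1$ for the $L^1$ distance between densities.

It is convenient to index the process by precision. With independent Brownian motions $W_i$, let
\[
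Y_i(s):=sX_i+W_i(s),\qquad 0\le s\le1 .
\]
For a vector $s\in(0,1]^d$, write $Y(s)=(Y_i(s_i))_{i\le d}$. Dividing coordinate $i$ by $\sqrt{s_i(1+s_i)}$ gives the marginal of \eqref{eq:sde} for a diagonal schedule with $\exp\int\boldsymbol\beta_{ii}=1+1/s_i$. Sampling corresponds to raising all precisions to one, since $Y(\mathbf 1)\sim q^\sigma$.

The vector $Y(s)$ is sufficient for $X$ given the paths up to $s$. The posterior mean is $m(s,y):=\E[X\mid Y(s)=y]$, and a \emph{round} is a batch of evaluations of an estimate $\widehat m$.

\begin{assu}[Denoiser accuracy]\label{ass:acc}
For every $s\in(0,1]^d$ with $\max_is_i\le e^2\min_is_i$,
\[
\E\sum_is_i\big\{\widehat m_i(s,Y(s))-m_i(s,Y(s))\big\}^2\le\varepsilon^2 .
\]
\end{assu}

By Tweedie's identity this is the usual normalized score-matching error. Nothing is assumed about $\widehat m$ at atypical inputs.

\subsection{Cut information}

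Fix a binary tree whose leaves are the coordinates and whose height satisfies $H\le c_0\log d$. We identify a node with its set of coordinates. An internal node $v$ has children $v^-$ and $v^+$. In Sections~2--4, the constants $C$ depend only on $c_0$. Bounds that are written in terms of $p$ do not depend on $C_1$.

\begin{defi}[Cut information]\label{def:cut}
Let $Y=Y(\mathbf 1)$, and let $q$ denote its joint and marginal densities. For a non-root node $u$, put
\[
\iota_u:=\log\frac{q(Y)}{q(Y_u)\,q(Y_{u^c})}.
\]
The numbers $b_u$ are any upper bounds on $\|(\iota_u)_+\|_p$, and $K$ is defined from them by \eqref{eq:K}.
\end{defi}

Thus $I(Y_u;Y_{u^c})=\E\iota_u\le b_u$. The next result is proved in Appendix~\ref{app:prelim}.

\begin{prop}[Bounds on cut information]\label{prop:cut}
One may take
\begin{enumerate}
\item[(a)] $b_u=4p|u|$, for every $q_0$;
\item[(b)] $b_u=a+p$, if $X_u$ and $X_{u^c}$ are conditionally independent given a variable with at most $e^a$ values;
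\item[(c)] $b_u=4a$, if $q_0(dx)\propto e^{\Psi(x)}\mu(dx_u)\mu'(dx_{u^c})$ with $|\Psi|\le a$, or if $X$ is obtained from such a law by independent coordinatewise channels;
\item[(d)] $b_u=\log\mathsf N+\varrho^2+3p$, if $\mathsf N$ balls of radius $\varrho\sigma$ cover the support of $q_0$.
\end{enumerate}
\end{prop}

\subsection{Schedule and reverse discretization}

\begin{defi}[Staggered schedule]
For each non-root node $u$, draw an independent delay $\omega_u$, uniform on $[0,1/H]$. With $s_0:=e^{-3p}$, set
\[
s_i(t):=\min\Big\{1,\ s_0\exp\Big(\Big(t-\sum_{u\ni i}\omega_u\Big)_+\Big)\Big\},\qquad t\in\R .
\]
\end{defi}

The total delay of a coordinate is at most one. Hence $s_i(0)=s_0$ and $s_i(T)=1$ for $T:=3p+1$. Also $0\le\dot s_i\le s_i$. Expectations include the delays $\omega$, which are independent of $(X,W)$.

Divide $[0,T]$ into $J$ windows $[t_j,t_{j+1}]$ of length $h=T/J\le1$. In window $j$, split the precision gained by coordinate $i$ into $r$ equal steps, each of length
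\[
\eta_i\le2h\,s_i(t_j)/r .
\]
For a set $u$ of coordinates, let $Z_u$ be the vector of the corresponding increments of $Y_i$, $i\in u$. Coordinates with $\eta_i=0$ are omitted.

For a set $U$, let $\cA_U$ be generated by $\omega$, all paths up to $s(t_j)$, and $Z_U$. The current precisions and values $(s,y)$ form the \emph{context}. For $v\subset U^c$, we use three kinds of densities, each determined by $\omega$ and the context.
\begin{itemize}
\item $P_v=P_v(\cdot\mid\cA_U)$ is the true conditional density of $Z_v$.
\item $\hP_v$ generates the entries of $Z_v$ one at a time, taking the coordinates from left to right. An entry of coordinate $i$ is drawn from $N(\eta_i\widehat m_i(s',y'),\eta_i)$, where $(s',y')$ is the context updated by the earlier entries of $Z_v$.
\item For one coordinate $i$, the frozen densities $F_i$ and $\widehat F_i$ have independent entries with laws $N(\eta_im_i(s,y),\eta_i)$ and $N(\eta_i\widehat m_i(s,y),\eta_i)$.
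\end{itemize}
Drawing from $\hP_v$ directly is sequential. Evaluating $\hP_v$ at a given point takes one round of at most $dr$ evaluations. All precisions that occur are within a factor $e^2$ of each other.

\begin{lemm}[Fine discretization]\label{lem:fine}
Let $\kappa:=d(1/r+\varepsilon^2)$. For fixed $j,U,v,i$,
\[
\E\|P_v-\hP_v\|_1\le\sqrt{2\kappa},\qquad \E\|F_i-\widehat F_i\|_1\le\sqrt{2\kappa}.
\]
\end{lemm}

This is the posterior-mean error decomposition of \cite{psz}, applied on a very fine grid. A proof is in Appendix~\ref{app:prelim}.

\subsection{Information identities}

We use two standard facts. First, Markov's inequality gives
\begin{equation}\label{eq:exp}
\E e^\xi\le1\quad\Longrightarrow\quad\|\xi_+\|_p\le p .
\end{equation}

The second is the likelihood formula of filtering theory \cite[Chapter~7]{liptser}. Condition on $\omega$, and let the precisions in $u$ increase along given Lipschitz curves from time $t'$ to time $t''$. Let $\cA$ be generated by the paths in $u$ up to $t'$ and by some observations outside $u$. Relative to the law of the noise, the new part of $Y_u$ has conditional density
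\[
\int\exp\sum_{i\in u}\big(x_i\,\Delta Y_i-\tfrac12x_i^2\,\Delta s_i\big)\,\PP(X_u\in dx\mid\cA).
\]
This depends on the path only through its total increment. By It\^o's formula it equals $\exp\sum_i\int(m^{\cA}_i\,dY_i-\frac12(m^{\cA}_i)^2ds_i)$, where $m^{\cA}(t)$ is the conditional mean of $X_u$ given $\cA$ and the paths in $u$ up to $t$.

Consequently, if $\cA\subset\cA'$ are two such fields, the ratio $\rho$ of the conditional densities given $\cA'$ and $\cA$ satisfies
\begin{equation}\label{eq:lr}
\log\rho=\mathsf M+\frac Q2,\qquad Q=\int_{t'}^{t''}\sum_{i\in u}\dot s_i\big(m^{\cA'}_i-m^{\cA}_i\big)^2dt,\qquad \E e^{\theta\mathsf M-\theta^2Q/2}\le1
\end{equation}
for every $\theta\in\R$. Here $\mathsf M$ is the terminal value of a continuous local martingale with bracket $Q$. The same holds for $\rho=P_i/F_i$, with the current and frozen posterior means in place of $m^{\cA'}$ and $m^{\cA}$.

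\section{Forward analysis under the staggered schedule}

Call a node \emph{light} if $b_w\le K$ for all of its proper descendants $w$, and \emph{heavy} otherwise. Leaves are light, and so are descendants of light nodes. The maximal light nodes $B_1,\dots,B_n$, listed from left to right, are called \emph{blocks}. They partition the coordinates. We first control dependence inside the blocks with high probability, and then dependence between them in expectation.

\subsection{Local sensitivity analysis}

Let $\cO_u(t)$ be generated by $\omega$ and the paths in $u$ up to $s(t)$. Let $\cG_u(t)$ contain in addition the complete paths outside $u$, up to precision one. Define
\[
V_u(t):=\E[X_u\mid\cG_u(t)]-\E[X_u\mid\cO_u(t)],\qquad G_u(t):=\sum_{i\in u}\dot s_i(t)V_{u,i}(t)^2 .
\]
The sensitivity $G_u$ measures how far the outside can move the denoiser in $u$. Put $\lambda_u:=\sup_t\|G_u(t)\|_p$.

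If $\mathcal F$ and $\mathcal F'$ both lie between $\cO_u(t)$ and $\cG_u(t)$, the tower property gives
\begin{equation}\label{eq:tower}
\E[X_u\mid\mathcal F']-\E[X_u\mid\mathcal F]=\E[V_u(t)\mid\mathcal F']-\E[V_u(t)\mid\mathcal F].
\end{equation}
For a leaf $i$, subtract $Y_i(s_i)/s_i$ from $X_i$ inside both conditional expectations. The remainder is $-W_i(s_i)/s_i$. Since a standard Gaussian has $L^{2p}$ norm at most $\sqrt p$, we obtain
\begin{equation}\label{eq:leaf}
\lambda_{\{i\}}\le4p .
\end{equation}
The same observation shows that every $\lambda_u$ is finite.

\begin{lemm}[Integrated sensitivity]\label{lem:int}
For a non-root node $u$, the variable $Q_u:=\int_\R G_u(t)\,dt$ satisfies $\|Q_u\|_p\le4b_u+8p$.
\end{lemm}

\begin{proof}
Raise the precisions in $u$ from $0$ to $s_0$, and then follow the schedule. Apply \eqref{eq:lr} with $\cA$ trivial given $\omega$, and with $\cA'$ generated by the outside paths. By sufficiency, $\log\rho=\iota_u$, and $Q\ge Q_u$. The variable $\xi:=-\mathsf M/2-Q/8$ satisfies $\E e^\xi\le1$ and $Q=4\iota_u+8\xi$. Now use \eqref{eq:exp}.
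\end{proof}

The next lemma is the main use of the delays.

\begin{lemm}[Sensitivity recursion]\label{lem:rec}
If a node $u$ is partitioned into proper descendants $w\in\mathcal W$, then
\[
\lambda_u\le4H\sum_{w\in\mathcal W}(4b_w+8p)+11p\max_{w\in\mathcal W}\lambda_w .
\]
\end{lemm}

\begin{proof}
Fix $t$ and omit it from the notation. We have $\cO_w\subset\cO_u\subset\cG_u\subset\cG_w$. By \eqref{eq:tower}, the restriction of $V_u$ to $w$ is $\E[V_w\mid\cG_u]-\E[V_w\mid\cO_u]$. The weights $\dot s_i$ are measurable for both fields. Jensen's inequality, applied to the concatenation of the vectors $V_w$, therefore gives
\begin{equation}\label{eq:sum}
\|G_u\|_p\le4\|S\|_p,\qquad S:=\sum_{w\in\mathcal W}G_w .
\end{equation}

Let $\cC$ be generated by $Y(\mathbf 1)$ and the delays of all nodes that are not contained in any $w\in\mathcal W$. Given $\cC$, the variable $G_w$ depends only on the delays of the nodes $v\subseteq w$ and on the bridges $Y_i(s)-sY_i(1)$, $i\in w$. These bridges are independent of each other and of $(Y(\mathbf 1),\omega)$. Hence the $G_w$ are conditionally independent given $\cC$.

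Changing $\omega_w$ translates the entire schedule of $w$ in time. Thus $G_w(t)=g_w(t-\omega_w)$ for a nonnegative random function $g_w$ that does not involve $\omega_w$, and $\int_\R g_w=Q_w$. Since $\omega_w$ has density at most $H$,
\begin{equation}\label{eq:mean}
\E[G_w\mid\cC]\le H\,\E[Q_w\mid\cC].
\end{equation}

We finish with a Rosenthal-type estimate; compare \cite{bblm}. Convexity gives $S^{p-1}\le(S-G_w)^{p-1}+(p-1)G_wS^{p-2}$. Multiply by $G_w$, sum over $w$, and use conditional independence:
\[
\E S^p\le\E\big[\E[S\mid\cC]\,S^{p-1}\big]+p\,\E\big[(\max_wG_w)\,S^{p-1}\big].
\]
H\"older's inequality yields
\[
\|S\|_p\le\|\E[S\mid\cC]\|_p+p\,\|\max_wG_w\|_p .
\]
The first term is at most $H\sum_w(4b_w+8p)$, by \eqref{eq:mean} and Lemma~\ref{lem:int}. In the second, $\|\max_wG_w\|_p\le d^{1/p}\max_w\lambda_w\le e\max_w\lambda_w$. Combine this with \eqref{eq:sum}.
\end{proof}

The loss $11p$ does not grow with the number of parts. We can therefore descend many levels of the tree at once.

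\begin{theo}[Uniform sensitivity bound]\label{thm:sens}
Let $\ell:=\lceil\sqrt{H\log_2(12p)}\,\rceil$. Every light node satisfies $\lambda_u\le\lambda$, where
\begin{equation}\label{eq:lambda}
\lambda:=2^\ell H(16K+32p)(12p)^{\lceil H/\ell\rceil}\le CKHp^2\,4^{\sqrt{H\log_2(12p)}}.
\end{equation}
\end{theo}

\begin{proof}
Put $a:=2^\ell H(16K+32p)$. We claim that a light node of height at most $j\ell$ has $\lambda_u\le a(12p)^j$. For leaves this follows from \eqref{eq:leaf}. Otherwise, partition $u$ into its descendants $\ell$ levels below and the leaves that occur above that level. There are at most $2^\ell$ parts. Each is light, has $b_w\le K$, and has height at most $(j-1)\ell$. Lemma~\ref{lem:rec} and induction give
\[
\lambda_u\le a+11p\,a(12p)^{j-1}\le a(12p)^j .
\]
Take $j=\lceil H/\ell\rceil$.
\end{proof}

From now on, $J:=\lceil100p\lambda T\rceil$, so that $h\le1/(100p\lambda)$.

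\begin{coro}[Bounded likelihood ratios]\label{cor:ratio}
Fix a window, a light node $u$, and sets $U\subset U'\subset u^c$. Then
\[
\PP\big\{P_u(Z_u\mid\cA_{U'})>2P_u(Z_u\mid\cA_U)\big\}\le2e^{-p}.
\]
For $i\notin U$, we also have $\PP\{P_i(Z_i\mid\cA_U)>2F_i(Z_i\mid\cA_U)\}\le2e^{-p}$.
\end{coro}

\begin{proof}
Represent each ratio by \eqref{eq:lr}. In the first case, both filtrations lie between $\cO_u(t)$ and $\cG_u(t)$. Then \eqref{eq:tower} and Minkowski's inequality give $\|Q\|_p\le4\lambda h$. In the second case, the argument for \eqref{eq:leaf} at precision $s_i(t_j)$ gives $\|Q\|_p\le8ph\le4\lambda h$.

Thus $\|Q\|_p\le1/(25p)$, and Markov's inequality gives $\PP\{Q>1/(8p)\}\le e^{-p}$. With $\theta=4p$ in \eqref{eq:lr},
\[
\PP\Big\{\log\rho>\log2,\ Q\le\frac1{8p}\Big\}\le\exp\Big(-\theta\log2+\frac{\theta(\theta+1)}{16p}\Big)\le e^{-p}.\qedhere
\]
\end{proof}

\subsection{Global dependence between blocks}

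Write $B_{(a,l]}:=B_{a+1}\cup\dots\cup B_l$. In window $j$, let $\cA_{j,a}$ be the field $\cA_U$ for $U=B_{(0,a]}$. Define the conditional total correlation of the remaining blocks by
\[
\Phi_{j,a}:=\KL\Big(P_{B_{(a,n]}}(\cdot\mid\cA_{j,a})\ \Big\|\ \bigotimes_{l>a}P_{B_l}(\cdot\mid\cA_{j,a})\Big),\qquad\Phi_{j,n}:=0 .
\]

\begin{theo}[Cumulative dependence bound]\label{thm:global}
We have
\[
\sum_{j=0}^{J-1}\E\Phi_{j,0}\le H(H+1)hK^2\le K .
\]
\end{theo}

\begin{proof}
Let $\bY_u[t]$ denote the paths in $u$ up to $s(t)$, and let $\bY[t]$ denote all paths. The heavy nodes are the internal nodes of a tree whose leaves are the blocks. The logarithm of the density ratio in $\Phi_{j,0}$ telescopes along this tree. By data processing, for fixed $\omega$,
\begin{equation}\label{eq:tc}
\E[\Phi_{j,0}\mid\omega]\le\sum_{v\text{ heavy}}I\big(\bY_{v^-}[t_{j+1}];\bY_{v^+}[t_{j+1}]\ \big|\ \bY[t_j]\big).
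\end{equation}

Fix $v$, $j$, and all delays except $\omega_{v^+}$. Let $\bY^0_{v^+}[x]$ be the paths in $v^+$ at time $x$ when this delay is zero. The function
\[
g(x):=I\big(\bY_{v^-}[t_{j+1}];\ \bY_{v^c}[t_j],\bY^0_{v^+}[x]\ \big|\ \bY_{v^-}[t_j]\big)
\]
is nondecreasing and takes values between $0$ and
\[
I_j:=I\big(\bY_{v^-}[t_{j+1}];\bY_{(v^-)^c}[T]\ \big|\ \bY_{v^-}[t_j]\big).
\]
By the chain rule, the term of $v$ in \eqref{eq:tc} equals $g(x+h)-g(x)$ at $x=t_j-\omega_{v^+}$. Its average over $\omega_{v^+}$ is at most
\[
H\int_\R\{g(x+h)-g(x)\}\,dx\le HhI_j .
\]
The chain rule and sufficiency also give $\sum_jI_j\le\E\iota_{v^-}\le b_{v^-}$. Therefore
\[
\sum_j\E\Phi_{j,0}\le Hh\sum_{v\text{ heavy}}b_{v^-}.
\]

By \eqref{eq:K}, at most $K$ nodes have $b_w>K$. Every heavy node is an ancestor of one of them, so there are at most $HK$ heavy nodes. Separating the terms with $b_{v^-}>K$ from the others gives $\sum_{v\text{ heavy}}b_{v^-}\le K^2+HK^2$. The last inequality of the theorem follows from $\lambda\ge16HK$ and $H\le p$.
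\end{proof}

\section{Parallel sampling by hierarchical rejection}

\subsection{The sampler}

Draw the delays, and initialize $y\sim N(0,s_0I)$. The sampler passes through the windows in order. In each window it starts with $a=0$ completed blocks and repeats the following \emph{iteration} until $a=n$. All densities refer to the current context.

\paragraph{Step 1: draft the blocks.}
For all $l>a$ in parallel, obtain $N:=128p$ samples for $B_l$. A request for $k$ samples at a node $u$ is served recursively as follows.
\begin{itemize}
\item If $u$ is a leaf, draw $8k$ independent proposals from $g_u:=\widehat F_u$.
\item Otherwise, request $8k$ samples from each child and pair them to form $8k$ proposals. Put $g_u:=\hP_{u^-}\otimes\hP_{u^+}$.
\item Accept each proposal $z$ independently with probability $\min\{1,\hP_u(z)/(2g_u(z))\}$. Return the first $k$ accepted proposals.
\end{itemize}

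\paragraph{Step 2: join a run of blocks.}
Combine the samples into $N$ candidates $z=(z_{a+1},\dots,z_n)$. For each candidate compute
\[
\hrho_l:=\frac{\hP_{B_{(a,l]}}(z_{a+1},\dots,z_l)}{\prod_{a<l'\le l}\hP_{B_{l'}}(z_{l'})},\qquad\tau:=\min\big(\{l>a:\hrho_l>8\}\cup\{n\}\big).
\]
Accept the candidate with probability $\min\{1,\hrho_\tau/64\}$. Add $z_{a+1},\dots,z_\tau$ from the first accepted candidate to the context, and set $a:=\tau$.

\medskip
If too few proposals or no candidates are accepted, the sampler aborts and outputs $0$. Otherwise it outputs $y$ after the last window.

Nodes of equal height are processed together, so an iteration takes at most $H+3$ rounds. Each round uses at most $Cd^28^Hpr$ evaluations. Every iteration completes a block, so there are at most $Jd$ iterations.

\subsection{Local error analysis}

We compare the sampler with an \emph{ideal process}. It applies the same stopping rule $\tau$, computed from $\widehat m$, to the true increments $Z$ of the forward paths. Its final state is $Y(\mathbf 1)\sim q^\sigma$.

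For fixed $(j,a)$, take the context determined by $\cA_{j,a}$. Let $e_{j,a}$ be the total variation distance between the outcomes $(\tau,z_{a+1},\dots,z_\tau)$ of one real and one ideal iteration from this context. An abort counts as a separate outcome. Put
\[
\vartheta:=e^{-p}+\sqrt\kappa .
\]

\begin{lemm}[Inexact rejection]\label{lem:rej}
Let $f,g,g'$ be probability densities with $g>0$, and let $A\ge1$. Draw from $g'$ and accept with probability $\min\{1,f/(Ag)\}$. Put
\[
\gamma:=\int(f-Ag)_++A\|g-g'\|_1 .
\]
The acceptance probability is at least $(1-\gamma)/A$, and the accepted sample has a law within $2\gamma$ of $f$ in $L^1$.
\end{lemm}

\begin{proof}
The function $\widetilde f:=Ag'\min\{1,f/(Ag)\}$ satisfies $\|\widetilde f-f\|_1\le\gamma$. Its integral is $A$ times the acceptance probability. Normalizing it changes it by $|\int\widetilde f-1|\le\gamma$ in $L^1$.
\end{proof}

Let $\rho_l$ be defined like $\hrho_l$, with the true densities given $\cA_{j,a}$, and put $\rho_a=\hrho_a=1$. Evaluate both ratios at the true increments, and set
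\[
\cE_{j,a}:=\big\{\tfrac12\le\hrho_l/\rho_l\le2\ \text{ and }\ \rho_l\le2\rho_{l-1}\ \text{ for all }a<l\le n\big\}.
\]

\begin{lemm}[Error of one iteration]\label{lem:iter}
We have $\PP(\cE_{j,a}^c)\le Cd^2\vartheta$ and $\E e_{j,a}\le C4^Hd^2\vartheta$.
\end{lemm}

\begin{proof}
\emph{The event.} The ratio $\rho_l/\rho_{l-1}$ compares the densities of $Z_{B_l}$ given $\cA_{j,l-1}$ and given $\cA_{j,a}$. By Corollary~\ref{cor:ratio}, it exceeds $2$ with probability at most $2e^{-p}$.

By Markov's inequality and Lemma~\ref{lem:fine}, for each fixed $v$,
\[
\PP\big\{|\hP_v(Z_v)/P_v(Z_v)-1|>1/(4d)\big\}\le4d\sqrt{2\kappa}.
\]
Apply this to the at most $2d$ sets $B_l$ and $B_{(a,l]}$. Outside these events, each $\hrho_l/\rho_l$ lies in $[1/2,2]$. A union bound proves the first claim.

\emph{Step 1.} For the analysis, replace an abort at a node $u$ by fresh draws from the law $\nu_u$ of an accepted proposal. By induction, the samples returned at $u$ are then independent with law $\nu_u$. Let $\gamma_u$ be the quantity in Lemma~\ref{lem:rej} at this node, and put $x_u:=\int(\hP_u-2g_u)_+$. At a leaf, $\gamma_u=x_u$. At an internal node the proposal law is $\nu_{u^-}\otimes\nu_{u^+}$, so
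\[
\gamma_u\le x_u+4(\gamma_{u^-}+\gamma_{u^+}),\qquad\text{and hence}\qquad\gamma_u\le4^H\sum_{v\subseteq u}x_v .
\]
Let $g_u^*$ be $F_u$ at a leaf and $P_{u^-}\otimes P_{u^+}$ otherwise. Then
\[
x_u\le\PP\{P_u(Z_u)>2g_u^*(Z_u)\mid\cA_{j,a}\}+\|\hP_u-P_u\|_1+2\|g_u-g_u^*\|_1 .
\]
At an internal node, $P_u/g_u^*$ is the ratio of the densities of $Z_{u^-}$ with and without conditioning on $Z_{u^+}$. Corollary~\ref{cor:ratio} and Lemma~\ref{lem:fine} thus give $\E x_u\le C\vartheta$ at every node. Consequently $\E\sum_u\gamma_u\le C4^Hd^2\vartheta$.

\emph{Step 2.} Let $f$, $g$ and $g'$ be the laws of the stopped outcome under $\hP_{B_{(a,n]}}$, $\bigotimes_l\hP_{B_l}$ and $\bigotimes_l\nu_{B_l}$, respectively. Since $\tau$ is a stopping time, $f/g=\hrho_\tau$. Step~2 is therefore the procedure of Lemma~\ref{lem:rej} with $A=64$.

On $\cE_{j,a}$ we have $\rho_{\tau-1}\le16$, so $\rho_\tau\le32$ and $\hrho_\tau\le64$. Put $D:=\|\hP_{B_{(a,n]}}-P_{B_{(a,n]}}\|_1$. The quantity in Lemma~\ref{lem:rej} then satisfies
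\[
\gamma_*\le\PP(\cE_{j,a}^c\mid\cA_{j,a})+D+128\sum_{l>a}\gamma_{B_l}.
\]
The accepted outcome is within $2\gamma_*+D$ of the ideal outcome in $L^1$.

\emph{Aborts.} Suppose that $\gamma_*$ and all $\gamma_u$ are at most $1/2$. Each proposal is accepted with probability at least $1/4$. By Chernoff's bound, a request for $k\ge N$ samples fails with probability at most $e^{-k/4}\le e^{-p}$. All candidates are rejected with probability at most $(1-1/128)^N\le e^{-p}$. If instead one of these quantities exceeds $1/2$, use $e_{j,a}\le1$. In both cases,
\[
e_{j,a}\le C\Big(\gamma_*+\sum_u\gamma_u+D+de^{-p}\Big).
\]
Taking expectations proves the second claim.
\end{proof}

The drafts may be atypical inputs for $\widehat m$. This causes no difficulty, because accuracy enters only through Lemma~\ref{lem:fine}, which is a statement about the forward law.

\subsection{Overall guarantee and round complexity}

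\begin{lemm}[Number of iterations]\label{lem:count}
The ideal process makes at most $J+4K+CJd^3\vartheta$ iterations in expectation.
\end{lemm}

\begin{proof}
Each window has exactly one iteration with $\tau=n$. Consider an iteration that starts at $(j,a)$, and condition on $\cA_{j,a}$. Let $P$ be the true law of the stopped outcome, and let $P'$ be its law when the blocks are drawn independently from their true marginals. Then $dP/dP'=\rho_\tau$.

The event $E:=\{\rho_\tau>4\}$ has $P'(E)\le P(E)/4$. Relative entropy dominates squared Hellinger distance, so
\[
\KL(P\|P')\ge\big(\sqrt{P(E)}-\sqrt{P'(E)}\big)^2\ge P(E)/4 .
\]
If $\tau<n$ and $\cE_{j,a}$ holds, then $E$ occurs. Hence
\begin{equation}\label{eq:stop}
\PP\{\tau<n\mid\cA_{j,a}\}\le4\KL(P\|P')+\PP(\cE_{j,a}^c\mid\cA_{j,a}).
\end{equation}

The chain rule at the stopping time $\tau$ gives
\[
\Phi_{j,a}=\KL(P\|P')+\E\Big[\KL\Big(P_{B_{(\tau,n]}}(\cdot\mid\cA_{j,\tau})\ \Big\|\ \bigotimes_{l>\tau}P_{B_l}(\cdot\mid\cA_{j,a})\Big)\ \Big|\ \cA_{j,a}\Big].
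\]
Among product measures, the relative entropy of a law is minimized by the product of its own marginals. The last term is therefore at least $\E[\Phi_{j,\tau}\mid\cA_{j,a}]$. It follows that the terms $\KL(P\|P')$ telescope, and their expected sum over window $j$ is at most $\E\Phi_{j,0}$.

Sum \eqref{eq:stop} over the iterations. Each pair $(j,a)$ is visited at most once, so Theorem~\ref{thm:global} and Lemma~\ref{lem:iter} finish the proof.
\end{proof}

\begin{theo}[Total variation guarantee and round complexity]\label{thm:main}
There are constants $C_1$ and $C$, depending only on $c_0$, with the following property. Let $q_0$ have finite second moment, let $K$ be given by Definition~\ref{def:cut}, and let Assumption~\ref{ass:acc} hold with $\varepsilon\le\delta(d\Lambda)^{-C}$. Then, for a suitable $r$, the output of the sampler is within total variation $\delta$ of $q^\sigma$. Each round uses at most $(d\Lambda/\delta)^C$ evaluations, and the expected number of rounds is at most
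\begin{equation}\label{eq:main}
CK\Lambda^6\exp\big(C\sqrt{\log d\,\log\Lambda}\,\big).
\end{equation}
If $b_u\le K$ for all $u$, the bound \eqref{eq:main} holds on every execution.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:cut}(a), we may replace $b_u$ by $\min\{b_u,4p|u|\}$, which does not increase $K$. Then $K\le4pd$, and \eqref{eq:lambda} gives $J\le(dp)^C$.

Convexity of relative entropy gives
\[
\KL\big(\mathrm{Law}(Y(s_0\mathbf 1))\,\|\,N(0,s_0I)\big)\le s_0M_2/2\le e^{-2p}.
\]
The initial states of the real and ideal processes can thus be coupled to agree except with probability $e^{-p}$. While the processes agree, couple their next iterations optimally. Whenever the ideal process visits $(j,a)$, its context is the one determined by $\cA_{j,a}$. The probability that the processes ever disagree is therefore at most
\[
e^{-p}+\sum_{j,a}\E e_{j,a}\le CJ4^Hd^3\vartheta .
\]

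We make this at most $\delta/(Jd)$. It suffices to have $(dp)^{C_2}\vartheta\le\delta$, for a constant $C_2$ that does not depend on $C_1$. Recall that $\vartheta\le e^{-p}+\sqrt{d/r}+\sqrt d\,\varepsilon$. First choose $C_1$ so large that $(dp)^{C_2}e^{-p}\le\delta/3$. Then take $r=\lceil9d(dp)^{2C_2}/\delta^2\rceil$. The hypothesis on $\varepsilon$ controls the last term. This proves the total variation bound and the bound on evaluations per round.

The real process makes at most $Jd$ iterations. By the coupling and Lemma~\ref{lem:count}, it makes at most $J+4K+2$ in expectation. Multiplying by $H+3$ and using \eqref{eq:lambda} gives \eqref{eq:main}. If all $b_u\le K$, the root is the only block, and there are at most $J$ iterations.
\end{proof}

\begin{coro}[Area laws]\label{cor:area}
If $b_u\le a|u|^\gamma$ for some $a\ge1$ and $\gamma\in[0,1]$, then
\[
K\le a^{1/(1+\gamma)}(Hd)^{\gamma/(1+\gamma)} .
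\]
In particular, if $a=d^{o(1)}$ and $M_2/\sigma^2$ and $1/\delta$ are polynomial in $d$, the expected depth is at most $d^{\gamma/(1+\gamma)+o(1)}$.
\end{coro}

\begin{proof}
The case $\gamma=0$ is immediate. Otherwise, $b_u>x$ implies $|u|>(x/a)^{1/\gamma}$, and hence $b_u\le a|u|(x/a)^{1-1/\gamma}$. Since $\sum_u|u|\le Hd$, the sum in \eqref{eq:K} is at most $Hd\,a^{1/\gamma}x^{1-1/\gamma}$. This equals $x^2$ at the stated value.
\end{proof}

For a hidden Markov model with $e^a$ states, use the tree of intervals. An interval is independent of its complement given the hidden states at its two ends. Proposition~\ref{prop:cut}(b) then gives $K\le2a+p$.

For a hidden field of finite range on a $D$-dimensional cubic grid, bisect along the axes in turn. A cell $u$ has $O(|u|^{1-1/D})$ boundary sites. Part~(b) applies to a finite hidden alphabet with arbitrary interactions, and part~(c) to a general alphabet with bounded interactions. In both cases $\gamma=1-1/D$, and the depth is at most
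\[
d^{(D-1)/(2D-1)+o(1)} .
\]

The last two rows of the table in Section~1.1 follow from parts~(d) and~(a). For integer-valued data, taking $\sigma^{-2}=C\log(d/\delta)$ and rounding the output samples $q_0$ itself within $2\delta$. The theorem may also be applied in any known orthonormal basis, such as a wavelet basis.

\section{A lower bound for arbitrary matrix schedules}

We now allow a query $(x,\Sigma)$ with any covariance $\Sigma\succ0$. It returns $\widehat s_\Sigma(x)$, an estimate of the score of $q_\Sigma:=q_0*N(0,\Sigma)$. For diagonal $\Sigma$, the error in \eqref{eq:lbacc} below is the error in Assumption~\ref{ass:acc}.

\begin{theo}[Round lower bound]\label{thm:lower}
For every $A\ge1$ there is $c>0$ such that the following holds for large $d$. Consider any randomized algorithm with at most $d^A$ queries per round and fewer than $L:=\lfloor c(d/\log d)^{1/3}\rfloor$ rounds. There are a law $q_0$ with $M_2\le3d$ and an estimate satisfying
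\begin{equation}\label{eq:lbacc}
\E_{x\sim q_\Sigma}\big|\Sigma^{1/2}\{\widehat s_\Sigma(x)-\nabla\log q_\Sigma(x)\}\big|^2\le d^{-A}\qquad\text{for all }\Sigma\succ0,
\end{equation}
on which the output is at total variation distance at least $0.9$ from $q_0*N(0,I)$.
\end{theo}

\subsection{The target and the oracle}

For $0\le j\le L$, put
\[
v_j:=1-\frac jL,\qquad R_j:=\frac{d}{100L(1+v_j)^2},\qquad\Delta:=\frac d{10^4L^2}.
\]
For $j\ge1$, let the codebook $\cC_j$ consist of $n_j:=\lceil e^{R_j}\rceil$ independent $N(0,I/L)$ vectors. The data are $X=w_1+\dots+w_L+N(0,I)$, with independent $w_j$ uniform on $\cC_j$.

A query has total noise covariance $\Gamma:=I+\Sigma$. Writing $\varphi_\Gamma$ for the $N(0,\Gamma)$ density, define
\[
\mathsf i_j(z,w):=\log\frac{\varphi_{\Gamma+v_jI}(z-w)}{\varphi_{\Gamma+v_{j-1}I}(z)},\qquad I_j:=\frac12\log\det\Big(I+\frac1L(\Gamma+v_jI)^{-1}\Big).
\]
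Call level $j$ \emph{sparse} if $I_j\ge R_j+2\Delta$, and \emph{dense} if $I_j\le R_j-2\Delta$.

The levels are ordered in the same way for every $\Gamma$. To see this, put $\beta:=(1+v_j)/(1+v_{j+1})\ge1+1/(2L)$. Since $\Gamma\succeq I$ and $\log(1+\beta x)\le\beta\log(1+x)$, we have $I_{j+1}\le\beta I_j$. On the other hand, $R_{j+1}=\beta^2R_j$. As $2\Delta/R_j\le0.08/L$ for all $j$, a level that is not sparse is followed by a dense one. Hence the sparse levels are $1,\dots,j_*(\Gamma)$, and all levels above $j_*+1$ are dense. For $\Gamma=2I$ we have $I_j\ge d/(8L)$, so $j_*=L$.

A sequence of codewords $(w_1,\dots,w_k)$ is \emph{admissible} for $(x,\Gamma)$ if
\[
\mathsf i_j(x-w_1-\dots-w_{j-1},\,w_j)\ge R_j+\Delta\qquad\text{for all }j\le k .
\]
Let $D(x,\Gamma)$ be the largest $k\le j_*$ for which an admissible sequence exists, with $D=0$ allowed. Let $f_k$ be the density of
\[
\Gamma^{-1/2}\{w_1+\dots+w_k+N(0,\Gamma+v_kI)\}.
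\]
It depends only on $\Gamma$ and the first $k$ codebooks. With $\Pi$ the projection onto the ball of radius $d$, the oracle returns
\[
\widehat s_\Sigma(x):=\Gamma^{-1/2}\,\Pi\big(\nabla\log f_k(\Gamma^{-1/2}x)\big),\qquad k=\min\{D(x,\Gamma)+1,L\}.
\]

\begin{lemm}[Codebook estimates]\label{lem:code}
Given $A'$, let $c$ be small enough. With probability $1-o(1)$, we have $M_2\le3d$, and the following hold for all $\Gamma\succeq I$.
\begin{enumerate}
\item[(a)] For all $j$ and $z$, at most $d^4$ codewords $w\in\cC_j$ satisfy $\mathsf i_j(z,w)\ge R_j+\Delta$.
\item[(b)] For $x=w_1+\dots+w_L+N(0,\Gamma)$, the sequence $(w_1,\dots,w_{j_*})$ is admissible with probability at least $1-d^{-A'}$.
\item[(c)] For $k=\min\{j_*+1,L\}$, we have $\|f_L-f_k\|_1\le d^{-A'}$.
\end{enumerate}
If $A'=3A+9$, these properties imply \eqref{eq:lbacc}.
\end{lemm}

The proof is in Appendix~\ref{app:lower}.

\subsection{One level per round}

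\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For every $z$, a vector $w\sim N(0,I/L)$ satisfies $\E e^{\mathsf i_j(z,w)}=1$. Hence
\begin{equation}\label{eq:markov}
\PP\{\mathsf i_j(z,w)\ge R_j+\Delta\}\le e^{-R_j-\Delta}.
\end{equation}
Suppose that $(x,\Gamma)$ is determined by $\cC_1,\dots,\cC_{k-1}$ and the randomness of the algorithm, and that these codebooks satisfy Lemma~\ref{lem:code}(a). There are then at most $d^{4L}$ admissible sequences of length $k-1$. By \eqref{eq:markov}, the conditional probability that one of them extends through $\cC_k$ is at most
\begin{equation}\label{eq:extend}
2d^{4L}e^{-\Delta}\le2d^{-L},
\end{equation}
because $\Delta\ge5L\log d$ for small $c$.

Run a modified execution in which the answers of round $k$ use $\min\{D,k-1\}$ in place of $D$. These answers depend only on the first $k$ codebooks. The queries of round $k$ therefore depend only on the first $k-1$ codebooks and the randomness of the algorithm. By \eqref{eq:extend} and a union bound over at most $Ld^A$ queries, the modified and real executions agree with probability $1-o(1)$.

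Let $\mathcal S$ be the set of points with an admissible sequence of length $L$ for $\Gamma=2I$. The modified output is independent of $\cC_L$. By \eqref{eq:extend}, it lies in $\mathcal S$ with probability $o(1)$, and so does the real output. By Lemma~\ref{lem:code}(b), the target gives $\mathcal S$ mass $1-o(1)$. Markov's inequality over the codebooks now yields an instance that satisfies Lemma~\ref{lem:code} and has total variation error at least $0.9$.
\end{proof}

\section{Conclusion}

Under a random diagonal schedule, the sequential depth of diffusion sampling is bounded by the cut complexity $K$, up to a subpolynomial factor. Data of extensive entropy can thus be sampled in subpolynomial depth when little information crosses each cut. The argument takes place on the forward law, where the delays turn integrated information bounds into bounds at each time. For unstructured data, polynomial depth is unavoidable under every Gaussian noise covariance.

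Three questions remain. The optimal power of $K$ lies between $2/3$ and $1$, and the best exponent under an area law is unknown. It would be useful to bound the total number of evaluations, and not only the depth, in terms of cut information. Finally, we do not know whether isotropic denoisers alone can achieve the same depth.

\appendix

\section{Proofs for Section 2}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Let $\varphi$ be the standard Gaussian density on $\R^u$. For any positive density $g$,
\[
\iota_u=\xi_1+\xi_2+\log\frac{\varphi(Y_u-X_u)}{g(Y_u)},\qquad\xi_1:=\log\frac{q(Y_u\mid Y_{u^c})}{\varphi(Y_u-X_u)},\quad\xi_2:=\log\frac{g(Y_u)}{q(Y_u)} .
\]
Both $\E e^{\xi_1}$ and $\E e^{\xi_2}$ equal one, so \eqref{eq:exp} applies to $\xi_1$ and $\xi_2$.

For (a), let $g$ be a product of standard Cauchy densities. The last term is at most $\sum_{i\in u}\log\{\sqrt{\pi/2}\,(1+Y_i^2)\}$. The exponential of each summand has mean at most $e^\Lambda$. By \eqref{eq:exp}, the total bound is $2p+|u|(\Lambda+p)\le4p|u|$.

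For (d), let $g$ be the uniform mixture of standard Gaussians at the projected centers of the cover. Let $D$ be the $u$-part of the difference between $X$ and its nearest center, so that $|D|\le\varrho$. The last term is at most $\log\mathsf N+\varrho^2+\xi_3$, where $\xi_3:=\langle Y_u-X_u,D\rangle-|D|^2/2$ satisfies $\E e^{\xi_3}=1$.

For (b), let $\Theta$ be the latent variable. It also separates $Y_u$ from $Y_{u^c}$, so
\[
e^{\iota_u}=\sum_\theta\PP(\theta\mid Y_{u^c})\,\frac{\PP(\theta\mid Y_u)}{\PP(\theta)} .
\]
The mean of $e^{\iota_u}$ under the joint law equals the mean of $e^{2\iota_u}$ under the product of the marginals. By Jensen's inequality it is at most
\[
\sum_\theta\frac{\E\,\PP(\theta\mid Y_u)^2}{\PP(\theta)}\le e^a .
\]
Apply \eqref{eq:exp} to $\iota_u-a$.

For (c), normalize $\mu$ and $\mu'$, and let $\mathsf Z\le e^a$ be the normalizing constant of $q_0$. The joint density is at most $e^a/\mathsf Z$, and each marginal density is at least $e^{-a}/\mathsf Z$. Thus $q_0$ is at most $e^{4a}$ times the product of its two marginals. Independent coordinatewise channels preserve this domination.
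\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fine}]
Condition on $\omega$ and use the chain rule over the entries of $Z_v$. Consider an entry of coordinate $i$, with context $(s',y')$. Let $m_i(x)$ be the posterior mean of $X_i$ after a further precision $x$ in this coordinate. By Girsanov's theorem and data processing, the entry contributes at most
\[
\frac12\int_0^{\eta_i}\E\{m_i(x)-\widehat m_i(s',y')\}^2dx
\]
to the expected relative entropy. Since $m_i(x)$ is a martingale, this is at most
\[
\frac{\eta_i}2\,\E\{m_i(\eta_i)-m_i(0)\}^2+\frac{\eta_i}2\,\E\{m_i(0)-\widehat m_i(s',y')\}^2 .
\]
The first expectation is the decrease in the mean posterior variance of $X_i$. Over the $r$ entries of coordinate $i$, these decreases sum to at most $1/s_i(t_j)$.

The precision $s'$ is deterministic given $\omega$, and $y'$ has the forward law. By Assumption~\ref{ass:acc}, the second expectation is at most $\varepsilon^2/s_i(t_j)$. Each coordinate thus contributes at most $h(1/r+\varepsilon^2)$, and $\E\KL(P_v\|\hP_v)\le\kappa$.

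Similarly, $\E\KL(F_i\|\widehat F_i)\le h\varepsilon^2\le\kappa$. Pinsker's and Jensen's inequalities give both claims.
\end{proof}

\section{Proof of Lemma~\ref{lem:code}}\label{app:lower}

\paragraph{Gaussian concentration.}
Let $w\sim N(0,I/L)$ and $z-w\sim N(0,\Gamma+v_jI)$ be independent. Diagonalizing $\Gamma$ shows that $\mathsf i_j(z,w)-I_j$ has the law of $\sum_{a\le d}\rho_aU_aU_a'$. Here $U_a,U_a'$ are independent standard Gaussians and $\rho_a^2\le1/L$. Since $\E e^{xUU'}\le e^{x^2}$ for $x^2\le1/2$, Chernoff's bound gives
\begin{equation}\label{eq:conc}
\PP\{|\mathsf i_j-I_j|>\Delta\}\le2e^{-\Delta^2L/(4d)}\le d^{-A'-2}
\end{equation}
for small $c$.

\paragraph{Moments.}
Note that $d^{2/3}/400\le\log n_j\le d$. By Chebyshev's inequality, with probability $1-o(1)$, the empirical means of $w$ and $|w|^2$ over every codebook are within $1/d$ of their expectations. This gives $M_2\le3d$.

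\paragraph{Parts (a) and (b).}
We use the Vapnik--Chervonenkis inequalities \cite{bbl} in the following form. Let a class of sets have VC dimension $V$, and let $\mu_n$ be the empirical law of $n$ independent draws from $\mu$. Put $\zeta:=C(V\log n+\log d)/n$. With probability at least $1-1/d$, every set $E$ of the class satisfies
\[
|\mu_n(E)-\mu(E)|\le\sqrt\zeta,\qquad\mu_n(E)\le2\mu(E)+\zeta .
\]
We apply this to each codebook and to the sets defined by one quadratic inequality, for which $V\le(d+1)^2$.

The second inequality and \eqref{eq:markov} bound the count in (a) by $Cd^3\le d^4$.

For (b), fix a sparse level $j$. With all other variables fixed, the test at level $j$ is a quadratic inequality in each of $w_j,\dots,w_L$. Replace these vectors one at a time by Gaussians. By the first inequality, each replacement changes the probability of the test by at most $e^{-\sqrt d}$. Afterwards \eqref{eq:conc} applies. A union bound over the levels proves (b).

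\paragraph{Part (c).}
Put $B:=(\Gamma+v_jI)^{-1/2}$ and
\[
\alpha_j(B):=\Big\|\frac1{n_j}\sum_{w\in\cC_j}\varphi_I(\cdot-Bw)-\varphi_{I+B^2/L}\Big\|_1 .
\]
Convolution contracts $L^1$, so $\|f_j-f_{j-1}\|_1\le\alpha_j(B)$.

Let $j$ be dense. We use the soft-covering argument of \cite{hanverdu}, splitting each kernel according to whether $\mathsf i_j>R_j-\Delta$. The part where this holds contributes at most $2\PP\{\mathsf i_j>R_j-\Delta\}$ to $\E\alpha_j(B)$. By Cauchy--Schwarz, the other part contributes at most $(e^{R_j-\Delta}/n_j)^{1/2}$. Thus \eqref{eq:conc} gives $\E\alpha_j(B)\le3d^{-A'-2}$.

Changing one codeword changes $\alpha_j(B)$ by at most $2/n_j$. By McDiarmid's inequality, $\alpha_j(B)$ exceeds its mean by $e^{-\sqrt d}$ with probability at most $\exp(-n_je^{-2\sqrt d}/2)$. On the moment event, $\alpha_j$ is $Cd$-Lipschitz in the operator norm. The matrices $B$ for which $j$ is dense lie in the unit ball, and so have an $e^{-\sqrt d}$-net of size $\exp(O(d^{5/2}))$. A union bound gives $\alpha_j(B)\le4d^{-A'-2}$ for all of them. Summing over $j>k$ proves (c).

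\paragraph{Accuracy.}
Fix $\Gamma$ and $k=\min\{j_*+1,L\}$. Write
\[
f=f_L,\quad f'=f_k,\quad\psi=\nabla\log f,\quad\psi'=\nabla\log f',\quad\alpha=\|f-f'\|_1 .
\]
Since $\Sigma\preceq\Gamma$, it suffices to bound the error in the whitened coordinates.

Both densities are mixtures of standard Gaussians. Each score is therefore a conditional expectation of a standard Gaussian vector. By Jensen's inequality, $\E_f|\psi|^4\le3d^2$ and $\PP_{f'}\{|\psi'|>d\}\le e^{-d}$.

The mixture form also gives $\|\partial_a^2(f-f')\|_1\le2$ for every coordinate $a$. Taylor's formula with step $\sqrt\alpha$ then yields $\|\partial_a(f-f')\|_1\le3\sqrt\alpha$. On $\{|\psi'|\le d\}$ use the identity
\[
f(\psi-\psi')=\nabla f-\nabla f'+(f'-f)\psi' .
\]
On the complement, which has $f$-probability at most $\alpha+e^{-d}$, use Cauchy--Schwarz. This gives
\[
\E_f|\Pi\psi'-\psi|\le Cd(\sqrt\alpha+e^{-d/2}).
\]
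The fourth moment of $|\Pi\psi'-\psi|$ is at most $Cd^4$. Interpolating between the first and fourth moments,
\[
\E_f|\Pi\psi'-\psi|^2\le Cd^2(\alpha^{1/3}+e^{-d/3}).
\]
The oracle returns $\Pi\psi'$ unless $D<j_*$. By (b), that event has probability at most $d^{-A'}$, so it contributes at most $Cd^{2-A'/2}$ to the squared error. With $\alpha\le d^{-A'}$ and $A'=3A+9$, we obtain \eqref{eq:lbacc} for large $d$. \qed

\begin{thebibliography}{99}\small
\bibitem{aw} M. Aizenman and J. Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} 130, 1990.
\bibitem{autospec} N. Anari, C. Baronio, CJ Chen, A. Haqi, F. Koehler, A. Li and T.-D. Vuong. Parallel sampling via autospeculation. arXiv:2511.07869.
\bibitem{agr} N. Anari, R. Gao and A. Rubinstein. Parallel sampling via counting. \emph{STOC}, 2024.
\bibitem{bansal} V. Bansal, C. Cho, S. Kumar, S. Sanghavi and P. Sarkar. Walk fast but be careful: Understanding parallel sampling in masked diffusion. arXiv:2606.22976.
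\bibitem{benton} J. Benton, V. De Bortoli, A. Doucet and G. Deligiannidis. Nearly $d$-linear convergence bounds for diffusion models via stochastic localization. \emph{ICLR}, 2024.
\bibitem{bbl} S. Boucheron, O. Bousquet and G. Lugosi. Theory of classification: A survey of some recent advances. \emph{ESAIM Probab. Stat.} 9, 2005.
\bibitem{bblm} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 2005.
\bibitem{forcing} B. Chen et al. Diffusion forcing: Next-token prediction meets full-sequence diffusion. \emph{NeurIPS}, 2024.
\bibitem{ccdr} F. Chen, S. Chewi, C. Daskalakis and A. Rakhlin. High-accuracy sampling for diffusion models and log-concave distributions. arXiv:2602.01338.
\bibitem{cryr} H. Chen, Y. Ren, L. Ying and G. Rotskoff. Accelerating diffusion models with parallel sampling: Inference at sub-linear time complexity. \emph{NeurIPS}, 2024.
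\bibitem{chenwang} S. Chen and L. Wang. Parallelism, critical windows, and separations among diffusion language models. arXiv:2609.20539.
\bibitem{gcc} S. Gupta, L. Cai and S. Chen. Faster diffusion sampling with randomized midpoints: Sequential and parallel. \emph{ICLR}, 2025.
\bibitem{hanverdu} T. S. Han and S. Verd\'u. Approximation theory of output statistics. \emph{IEEE Trans. Inform. Theory} 39, 1993.
\bibitem{hlzg} F. Hu, G. Liu, Y. F. Zhang and X. Gao. Local diffusion models and phases of data distributions. arXiv:2508.06614.
\bibitem{hu} H. Hu, A. Das, D. Sadigh and N. Anari. Diffusion models are secretly exchangeable: Parallelizing DDPMs via autospeculation. \emph{ICML}, 2025.
\bibitem{hwc} Z. Huang, Y. Wei and Y. Chen. Denoising diffusion probabilistic models are optimally adaptive to unknown low dimensionality. arXiv:2410.18784.
\bibitem{imryma} Y. Imry and S.-K. Ma. Random-field instability of the ordered state of continuous symmetry. \emph{Phys. Rev. Lett.} 35, 1975.
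\bibitem{kuw} R. Karp, E. Upfal and A. Wigderson. The complexity of parallel search. \emph{J. Comput. System Sci.} 36, 1988.
\bibitem{kouwang} Y. Kou and Y. Wang. Lower bounds for parallel diffusion sampling. arXiv:2610.09166.
\bibitem{lindsten} F. Lindsten et al. Divide-and-conquer with sequential Monte Carlo. \emph{J. Comput. Graph. Statist.} 26, 2017.
\bibitem{liptser} R. Liptser and A. Shiryaev. \emph{Statistics of Random Processes I}. Springer, second edition, 2001.
\bibitem{llc} P. Liu, Z. M. Li and X. Cheng. Variational trajectory optimization of anisotropic diffusion schedules. arXiv:2602.19512.
\bibitem{montanari} A. Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.} 19, 2008.
\bibitem{psz} T. Pang, Z. Shen and R. Zhang. Forward-evolution error analysis and adaptive design for matrix-valued diffusion models. arXiv preprint, August 2026.
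\bibitem{wen} C. Wen, W. Liang, J. Lu and Z. Lin. Serial depth of adaptive parallel sampling: Lower bounds and schedules for masked diffusion models. arXiv:2608.25505.
\bibitem{wolf} M. Wolf, F. Verstraete, M. Hastings and J. I. Cirac. Area laws in quantum systems: Mutual information and correlations. \emph{Phys. Rev. Lett.} 100, 2008.
\bibitem{xunprice} Z. Xun and E. Price. Query lower bounds for diffusion sampling. arXiv:2604.10857.
\end{thebibliography}

\end{document}
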